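# Stems determine pages: a short proof by splitting cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Blanc and Meadows's *Localization of (∞,1)-categories and spectral sequences* says that the $E^r$-term of the homotopy spectral sequence of a simplicial object is determined by its $(r-2)$-stem. We give a short proof. It yields a formula for $E^r$ which, for every $r$, has the shape of Moore's formula for $E^2$. The proof uses the homotopy sequence of a fibration, the splitting of a face map by a degeneracy, and the grouping of finite sets by their smallest elements. We also show that the number $r-2$ is optimal.

## 1. The theorem

Let $X$ be a pointed ∞-category with finite colimits, $h$ an object, and $x_\bullet$ a simplicial object of $X$. Put $Y_\bullet=\operatorname{Map}(h,x_\bullet)$. The homotopy spectral sequence of $x_\bullet$ with respect to the cogroup $\Sigma h$ is the spiral spectral sequence of $Y$, in the rows $p\ge1$ ([DKS, §8], [BM1, §3]; recalled in §2). It has $E^2_{n,p}=\pi_n\pi_pY$. This is the setting of [BM2, §6], where $h$ is written $\hat{\mathfrak h}$. We do not need the presentability and compactness assumptions made there.

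For $0\le m\le n$, let $H(n,m,\Sigma^ph)$ be the restricted (faces only) simplicial diagram in degrees $n-m,\dots,n$ which is $\Sigma^ph$ in degree $n$ and zero elsewhere. Put
$$M(n,m,p)=\operatorname{Map}\bigl(H(n,m,\Sigma^ph),\ x_\bullet|_{[n-m,n]}\bigr).$$
A point of this space is a map $\Sigma^ph\to x_n$ with coherent nullhomotopies of its faces of codimension $1,\dots,m$. These spaces are related by three kinds of natural maps:

* **restriction** $M(n,m,p)\to M(n,m-1,p)$;
* **looping** $M(n,m,p+1)\simeq\Omega M(n,m,p)$;
* **face maps** $\partial_K:M(n,m,p)\to M(n-m-1,0,p+m)$, for $m<n$ and $K\subseteq[n]=\{0,\dots,n\}$ of size $m+1$.

The map $\partial_K$ restricts the given data to the face opposite $K$; a formula is in §2. For $m=0$ these are the ordinary face maps $d_i$.

The **$s$-stem** is the system of Postnikov sections $P^mM(n,m,p)$, for $m\le s$ and $p\ge1$, with the induced maps. Write
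$$T^m_{n,p}=\pi_0P^mM(n,m,p).$$
In particular $T^0_{n,p}$ is the group $\pi_pY_n$. Let $e:T^m_{n,p}\to T^0_{n,p}$ be restriction. We write $0$ for all base points. Call $z\in T^m_{n,p}$ **normalized** if $\partial_Kz=0$ for every $K$ other than $K_0=\{0,\dots,m\}$.

**Theorem.** *For every $r\ge2$, the $E^r$-term is determined by the $(r-2)$-stem. Explicitly, let $n\ge0$, $p\ge1$, $k=\min(r-1,n)$ and $l=\min(r-1,p)$. Then, naturally in $x_\bullet$,*
$$E^r_{n,p}\;\cong\;\frac{\{\,e(z)\ :\ z\in T^{k-1}_{n,p},\ \ \partial_Kz=0\text{ for all }K\,\}}{\{\,\partial_{K_0}z\ :\ z\in T^{l-1}_{n+l,\,p-l+1}\text{ normalized}\,\}} .$$
*For $n=0$ the numerator is all of $T^0_{0,p}$.*

**The formulation.** The first sentence is Theorem A (Theorem 6.12) of [BM2]. The definition of stem printed there needs two corrections, which we have made.

1. Definition 6.8 lists only restriction and looping, although the argument also uses a map that lowers the simplicial degree (the map $c$ of Remarks 5.17 and 6.7). The face maps play this role.
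2. The list (6.6) gives the $s$-stem the lengths $m\le s-1$. We use $m\le s$, so that an $s$-stem consists of $s$-types. This is the indexing of [BB] and of [BM2, Proposition 6.3].

In §5 we show that for every $r\ge2$ the stem fails to determine $E^r$ if either correction is omitted.

**Previous results.** Baues and Blanc [BB] proved that $E^r$ is determined by the simplicial Postnikov windows of $Y$ with $r-1$ consecutive homotopy groups, using the spiral exact sequences of these windows; see also [BBC, §5]. Blanc and Meadows refined this to the statement about mapping spaces. Their proof combines a description of the differentials by chain complexes of spaces [BM2, §5.14 and Proposition 6.3] with the main technical theorem of [BM1], Theorem 6.8. That theorem rests on an analysis of the Dwyer–Kan resolution of the restricted simplex category [BM1, §§4–6]. These papers also treat cosimplicial objects, and [BB] treats non-realizable stems. We consider neither.

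**What is new.** Two short lemmas and a diagram chase (§3) replace both the chain complexes of spaces and the analysis of the Dwyer–Kan resolution. All differentials are treated at once, with no induction on pages. The resulting formula uses only $\pi_0$ of the stem. The Postnikov-window statement follows in a few lines (§4), and §5 proves optimality. No result of [BB], [BBC], [BM1] or [BM2] is used.

The individual ingredients are classical. We use the cubical model of total homotopy fibres [G, §1] and, following Bousfield and Kan, regard differentials as relations (compare [P]). Lemma 1 is the splitting argument behind the normalization lemma [BK, X.6.3], [S, Lemma 2.7]. The partition in Lemma 2 is the lexicographic shelling of a skeleton of a simplex, written in terms of complements. The observation that drives the proof is that degeneracies split every block of this shelling except one.

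## 2. Definitions and models

Represent $Y$ by a Reedy fibrant simplicial pointed topological space, and put $Y_{-1}=*$.

### The spectral sequence

The Moore chains $C_n=\bigcap_{i\ge1}\ker d_i$ and cycles $Z_n=\bigcap_{i\ge0}\ker d_i$ form fibration sequences $Z_n\to C_n\xrightarrow{d_0}Z_{n-1}$. The spiral spectral sequence comes from their exact couple
$$\cdots\to\pi_{p+1}Z_{n-1}\xrightarrow{\ \alpha\ }\pi_pZ_n\xrightarrow{\ j\ }\pi_pC_n\xrightarrow{\ d_0\ }\pi_pZ_{n-1}\to\cdots .$$
Let $1\le k\le n$, $a\in\pi_pC_n$ and $b\in\pi_{p+k-1}C_{n-k}$. Write $a\rightsquigarrow_kb$ if
$$d_0a=\alpha^{k-1}w\quad\text{and}\quad b=jw\qquad\text{for some }w\in\pi_{p+k-1}Z_{n-k}.$$
This is the relation that defines $d^k$. With $k$ and $l$ as in the Theorem, the definition of the pages of an exact couple reads
$$E^r_{n,p}=\frac{\{a\in\pi_pC_n:\ a\rightsquigarrow_k0\}}{\{b\in\pi_pC_n:\ a'\rightsquigarrow_lb\text{ for some }a'\}},\tag{1}$$
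with numerator $\pi_pC_0$ if $n=0$. Indeed, the numerator is $d_0^{-1}(\operatorname{im}\alpha^k)$ and the denominator is $j(\ker\alpha^l)$. The minima defining $k$ and $l$ express that no differential leaves or enters the region $n\ge0$, $p\ge1$. Sign conventions for connecting maps do not affect (1).

### Cubes

Fix $n$. For $J\subseteq[n]$, let $Y(J)=Y_{n-|J|}$ be the value of $Y$ on the ordered set $[n]\setminus J$. Deleting a vertex $i\in J$ gives a face map $d:Y(J\setminus i)\to Y(J)$.

Let $\mathcal A$ be a convex family of subsets of $[n]$, meaning that any set lying between two members is a member. Let $I=[0,1]$. Define $Y[\mathcal A]$ to be the space of families of maps $(f_J:I^J\to Y(J))_{J\in\mathcal A}$ such that
$$f_J|_{t_i=1}=*,\qquad f_J|_{t_i=0}=d\circ f_{J\setminus i}\qquad(i\in J),\tag{2}$$
where $f_{J\setminus i}$ means $*$ if $J\setminus i\notin\mathcal A$.

This is the standard model [G, §1] of the total homotopy fibre
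$$\operatorname{hofib}\bigl(Q(\emptyset)\to\operatorname{holim}_{J\ne\emptyset}Q(J)\bigr)$$
of the cube $Q$ which is $Y(J)$ on $\mathcal A$ and $*$ elsewhere. For an interval $[K,L]=\{J:K\subseteq J\subseteq L\}$ we write $Y[K,L]$. Note that $Y[\{K\}]=\Omega^{|K|}Y(K)$.

Two facts can be read off from (2).

**(a)** If $\mathcal B$ is closed downwards in $\mathcal A$, forgetting gives a Serre fibration sequence
$$Y[\mathcal A\setminus\mathcal B]\to Y[\mathcal A]\to Y[\mathcal B].$$
To see this, adjoin the missing sets $J$ in order of size. Since (2) prescribes $f_J$ on $\partial I^J$, each step is a pullback of $\operatorname{Map}(I^J,Y(J))\to\operatorname{Map}(\partial I^J,Y(J))$.

**(b)** If $i\in L\setminus K$, then $Y[K,L]$ is the homotopy fibre of
$$d:Y[K,L\setminus i]\to Y^i[K,L\setminus i],\qquad\text{where }Y^i(J)=Y(J\cup i).$$
The path coordinate is $t_i$.

### Moore chains and cycles as cubes

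By (b), the spaces $Y[\emptyset,\{1,\dots,n\}]$ and $Y[\emptyset,[n]]$ are iterated homotopy fibres of face maps. The corresponding iterated strict fibres are $C_n$ and $Z_n$, and Reedy fibrancy makes each map whose strict fibre is taken a fibration. So the inclusions of strict into homotopy fibres are weak equivalences, compatible with $j$ and $d_0$. From now on we use the models
$$C_n=Y[\emptyset,\{1,\dots,n\}],\qquad Z_n=Y[\emptyset,[n]].$$
Now $Z_n$ is the homotopy fibre of $d_0:C_n\to Z_{n-1}$. In the fibration sequence $\Omega Z_{n-1}\to Z_n\to C_n$, the two maps induce $\alpha$ and $j$, and the connecting map is $d_0$. More generally,
$$Y[\{0,\dots,k-1\},[n]]=\Omega^kZ_{n-k},$$
and the inclusion of this space in $\Omega Z_{n-1}$ induces $\alpha^{k-1}$.

### The stem as cubes

Let $\mathcal S_m=\{J:|J|\le m\}$. Then, compatibly with restriction,
$$M(n,m,p)\simeq\Omega^pY[\mathcal S_m],\qquad\text{so}\qquad T^m_{n,p}=\pi_pY[\mathcal S_m].$$
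To see this, work in degrees $n-m,\dots,n$. Let $D$ be the restricted simplicial set represented by $[n]$, and let $D'$ be $D$ without its top simplex. The simplices of $D$ are the faces $[n]\setminus J$ with $|J|\le m$. The diagram $H(n,m,h)$ is the cofibre of $h\otimes D'\to h\otimes D$, where $\otimes$ denotes a degreewise coproduct of copies of $h$. By the Yoneda lemma, its space of maps to $x_\bullet$ is
$$\operatorname{hofib}\bigl(Y_n\to\operatorname{holim}_{0<|J|\le m}Y(J)\bigr).$$
Extending the diagram by $*$ to all nonempty $J$ is a right Kan extension, so it does not change the homotopy limit. The fibre is therefore $Y[\mathcal S_m]$. Replacing $h$ by $\Sigma^ph$ applies $\Omega^p$.

We can now write down the face maps. Let $|K|=m+1$. For $f\in Y[\mathcal S_m]$, the right-hand sides of (2) with $J=K$ define a map from the $m$-sphere $\partial I^K$, based at $(1,\dots,1)$, to $Y(K)$. This map is $\partial_Kf\in\Omega^mY_{n-m-1}$. A choice of $f_K$ is a nullhomotopy of it. Hence, with the sphere suitably oriented, $\partial_K$ induces on homotopy groups the connecting map of the fibration sequence
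$$Y[\{K\}]\to Y[\mathcal S_m\cup\{K\}]\to Y[\mathcal S_m].\tag{3}$$

## 3. The proof

**Lemma 1.** *If $K\subseteq L\subsetneq[n]$, the forgetful map $Y[K,L]\to Y[\{K\}]$ has trivial kernel on $\pi_q$ for every $q\ge0$.*

*Proof.* Suppose $L\ne K$. The ordered set $[n]\setminus K$ has elements both in and outside $L$, so it has two adjacent elements $i\in L$ and $v\notin L$. For each $J\in[K,L\setminus i]$, sending $i$ to $v$ defines an order-preserving retraction
$$[n]\setminus J\to[n]\setminus(J\cup i).$$
These retractions are compatible as $J$ varies. The corresponding degeneracies therefore give a pointed section of the map $d$ in (b). Thus $d$ is onto on $\pi_{q+1}$, and $Y[K,L]\to Y[K,L\setminus i]$ has trivial kernel on $\pi_q$. Repeat until $L=K$. ∎

Taking $K=\emptyset$ and $L=\{1,\dots,n\}$, we may regard $\pi_pC_n$ as a subgroup of $\pi_pY_n$ for $p\ge1$.

Now fix $1\le k\le n$ and $p\ge1$. Put $K_0=\{0,\dots,k-1\}$ and $\mathcal G=\{J:J\not\supseteq K_0\}$. The family $\mathcal G$ is closed downwards and contains $\mathcal S_{k-1}$.

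**Lemma 2.** *A class $z\in T^{k-1}_{n,p}=\pi_pY[\mathcal S_{k-1}]$ lifts to $\pi_pY[\mathcal G]$ if and only if it is normalized.*

*Proof.* Every $k$-element set $K\ne K_0$ belongs to $\mathcal G$. So by (3), a class that lifts is normalized.

For the converse, group the sets $J$ with $|J|\ge k$ by the set $K$ of their $k$ smallest elements. The block belonging to $K$ is the interval
$$[K,K^+],\qquad K^+=K\cup\{i\in[n]:i>\max K\}.$$
We have $K^+=[n]$ only for $K=K_0$, and $\mathcal G$ is the union of $\mathcal S_{k-1}$ and the blocks with $K\ne K_0$.

Adjoin these blocks to $\mathcal S_{k-1}$ one at a time, in order of decreasing sum of the elements of $K$, breaking ties arbitrarily. Each intermediate family is closed downwards. Indeed, a subset of a member of $[K,K^+]$ has fewer than $k$ elements, or lies in the same block, or has a larger sum of its $k$ smallest elements.

Suppose that a normalized $z$ has been lifted to $z'\in\pi_pY[\mathcal D]$, and that $[K,K^+]$ is the next block. The obstruction to lifting $z'$ is its image under the connecting map of
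$$Y[K,K^+]\to Y\bigl[\mathcal D\cup[K,K^+]\bigr]\to Y[\mathcal D].$$
This sequence maps to (3) by forgetting. So the obstruction in $\pi_{p-1}Y[K,K^+]$ maps to $\partial_Kz=0$ in $\pi_{p-1}Y[\{K\}]$. Since $K^+\neq[n]$, it vanishes by Lemma 1. ∎

**Proposition 3.** *The pairs $(a,b)$ with $a\rightsquigarrow_kb$ are exactly the pairs $(e(z),\partial_{K_0}z)$ with $z\in T^{k-1}_{n,p}$ normalized.*

*Proof.* By (a) there is a map of fibration sequences
$$\begin{array}{ccccc}
\Omega^kZ_{n-k}&\longrightarrow&Z_n&\longrightarrow&Y[\mathcal G]\\
\downarrow&&\|&&\ \downarrow{\scriptstyle\rho}\\
\Omega Z_{n-1}&\longrightarrow&Z_n&\longrightarrow&C_n .
\end{array}$$
Let $\delta:\pi_pY[\mathcal G]\to\pi_{p+k-1}Z_{n-k}$ be the upper connecting map. Naturality gives $d_0\rho=\alpha^{k-1}\delta$.

Conversely, every pair $(a,w)$ with $d_0a=\alpha^{k-1}w$ has the form $(\rho g,\delta g)$. Indeed, $w$ has the same image in $\pi_{p-1}Z_n$ as $d_0a$, namely $0$. So $w=\delta g$ for some $g$, and then $d_0\rho g=d_0a$. The nonempty fibres of either connecting map are the cosets of the image of $\pi_pZ_n$, also when $p=1$. Multiplying $g$ by a suitable class from $\pi_pZ_n$ therefore achieves $\rho g=a$ without changing $\delta g$.

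Thus the relation $\rightsquigarrow_k$ consists of the pairs $(\rho g,j\delta g)$ with $g\in\pi_pY[\mathcal G]$. Let $z\in T^{k-1}_{n,p}$ be the image of $g$. Then $\rho g=e(z)$ in $\pi_pY_n$, since both retain only $f_\emptyset$. The upper row maps by forgetting to (3) with $K=K_0$, and on fibres this map is $\Omega^k$ of $Z_{n-k}\to Y_{n-k}$. Hence $j\delta g=\partial_{K_0}z$. By Lemma 2, the classes $z$ that occur are exactly the normalized ones. ∎

**Proof of the Theorem.** Substituting Proposition 3 into the numerator and denominator of (1) gives the stated formula. Since $k-1\le r-2$ and $l-1\le r-2$, it involves only the $(r-2)$-stem. ∎

Proposition 3 also reads off the differentials $d^1,\dots,d^{r-1}$ from the same stem.

## 4. The Postnikov form

The same formula gives the form of the theorem found in [BB] and [BM2, Proposition 6.3].

**Corollary.** *For $r\ge2$, the $E^r$-term is determined by the restricted simplicial spaces $P^{r-2}\Omega^pY_\bullet$, $p\ge1$, together with the identifications of $\pi_iP^{r-2}\Omega^pY_n$ with the groups $\pi_{p+i}Y_n$ for $0\le i\le r-2$.*

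*Proof.* Let $V=\Omega^pY$, $W=P^{r-2}V$ and $m\le r-2$. Then $T^m_{n,p}=\pi_0V[\mathcal S_m]$. The maps $e$ and $\partial_K$ take values in $\pi_0V_n$ and $\pi_mV_{n-m-1}$, which do not change on passing to $W$.

Replace $V\to W$ by a degreewise fibration. Its fibres are $(r-2)$-connected. The cubes $f_J$ making up a point of $W[\mathcal S_m]$ have dimension at most $r-2$, so they lift to $V$ one at a time, relative to their boundaries. Thus $\pi_0V[\mathcal S_m]\to\pi_0W[\mathcal S_m]$ is onto.

Consequently $V$ and $W$ give the same set of tuples $(e(z),(\partial_Kz)_K)$. The formula in the Theorem depends only on these sets. ∎

## 5. The statement is optimal

Take $X$ to be pointed spaces and $h=S^0$, so that $Y=x_\bullet$. The following examples are not used in the proof.

**The face maps cannot be omitted.** For $c\in\{1,2\}$, let $A_\bullet$ be the simplicial abelian group whose Moore complex is $\mathbb Z\xrightarrow{c}\mathbb Z$ in degrees $1$ and $0$. Put $Y=K(A_\bullet,1)$.

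Then $M(n,0,1)\simeq A_n\cong\mathbb Z^{n+1}$. For $m\ge1$, the space $M(n,m,1)$ is equivalent to the group of Moore $n$-cycles of $A$, which is zero. For $p\ge2$, all $M(n,m,p)$ are contractible. So with restriction and looping alone, the systems for $c=1$ and $c=2$ are equivalent, even if all lengths $m$ are allowed. But $E^r_{0,1}=\mathbb Z/c$ for every $r\ge2$.

**The lengths $m\le r-3$ do not suffice.** For $r=2$ they give no data. Let $r\ge3$, $k=r-1$ and $c\in\{0,1\}$. Consider the double complex of free abelian groups with generators
$$u_i\text{ in bidegree }(k-i,\,i+1)\quad(0\le i<k),\qquad v_i\text{ in bidegree }(k-i,\,i)\quad(1\le i\le k).$$
Its differentials are
$$d^{\rm hor}u_0=c\,v_1,\qquad d^{\rm hor}u_i=v_{i+1},\qquad d^{\rm vert}u_i=v_i\qquad(1\le i<k),$$
and zero otherwise. Apply the Dold–Kan correspondence in both directions and realize vertically, to obtain a simplicial topological abelian group $Y^c$. Its $E^1$-term is $\mathbb Zu_0\oplus\mathbb Zv_k$, and $d^ku_0=\pm c\,v_k$. So $E^r$ depends on $c$.

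The $(k-2)$-stem does not depend on $c$. Let $F\subset Y^c$ come from the generators other than $u_0$, and let $B=Y^c/F$. Both are independent of $c$. They have homotopy only in degrees $k$ and $1$, respectively. For $p\ge2$ we have $\Omega^pY^c\simeq\Omega^pF$. For $p=1$ and $m=0$, the stem is $\pi_1B_\bullet$.

For $p=1$ and $1\le m\le k-2$, the face maps land in $\pi_{m+1}Y^c=0$. It remains to compare the restriction towers in this range. Consider the fibration of topological abelian groups
$$(\Omega F)[\mathcal S_m]\to(\Omega Y^c)[\mathcal S_m]\to(\Omega B)[\mathcal S_m].$$
Since $\Omega F$ is $(k-2)$-connected, the fibre is connected by (a), and the projection is onto by lifting cubes as in §4. The base is equivalent to the discrete group of Moore $n$-cycles of $\pi_1B$, independently of $m$.

For each $n$, choose a point in every component of the total space at the largest $m$, taking $0$ in the identity component. Translation by these points and their restrictions identifies the tower with the product of this discrete group and the tower for $F$. The identification respects looping, which sees only the identity component. Hence $Y^0$ and $Y^1$ have equivalent $(r-3)$-stems and different $E^r$-terms.
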